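\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Trop}{Trop}

\title{Contact points of tropical canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Jiradilok located the contact points of the 28 bitangents of a plane quartic whose skeleton is a complete graph on four vertices. We treat the same problem in every genus and for every pattern of contact between a canonical curve and a hyperplane, in residue characteristic $0$ or greater than $2g-2$. When the skeleton is trivalent with generic edge lengths, an explicit combinatorial rule gives the divisors on it that lift and the number of lifts of each. A limit of this rule applies to every skeleton.
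\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to locate, on the skeleton of a nonarchimedean curve, the points where the canonical curve touches its theta hyperplanes and its other contact hyperplanes. Fix $g\ge2$. Let $K$ be a complete, algebraically closed, nontrivially valued field \emph{whose residue characteristic is $0$ or greater than $2g-2$}. Let $a=(a_1,\dots,a_n)$ be a list of positive integers with sum $2g-2$. A \emph{contact tuple of type $a$} on a smooth proper curve $X/K$ of genus $g$ is a point $p\in X^n$ with
\[
a_1p_1+\dots+a_np_n\sim K_X .
\]
For $n=g-1$ one expects finitely many. The type $(2,\dots,2)$ gives the effective theta characteristics, the type $(g,1,\dots,1)$ gives the Weierstrass points, and from genus $4$ on there are further types.

Chan and Jiradilok \cite{CJ} proved that if $g=3$ and the skeleton is the complete graph $K_4$, then each of Zharkov's seven effective tropical theta characteristics \cite{Zh} has four effective lifts. Each of these seven classes contains only one effective divisor, so their theorem says exactly where the contact points go. Jensen and Len \cite{JL} extended the count of classes to every genus, and Caporaso, Melo and Pacini \cite{CMP} extended it to skeleta with vertex weights. In general, however, a class on the skeleton contains a continuum of effective divisors, and counting its lifts does not locate them.

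Our main theorem locates them, in every genus and for every type. Call a metric graph of genus $g$ \emph{generic} if it is trivalent and its $3g-3$ edge lengths satisfy no nontrivial linear relation with integer coefficients of absolute value at most $(2g+1)^{8g}$.

\begin{theorem}\label{t:main}
Let $X$ be any curve whose minimal skeleton $\Gamma$ is generic.
\begin{enumerate}
\item If $n<g-1$, then $X$ has no contact tuple of type $a$.
\item If $n=g-1$, then $X$ has finitely many. The number that specialize to a given $x\in\Gamma^n$, counted with multiplicity, is
\[
m(x)=|\det M(x)|\cdot H(x)
\]
if $x$ is admissible, and $0$ otherwise. In residue characteristic $0$ every contact tuple has multiplicity one.
\item If $n>g-1$, then the specializations of the contact tuples have the same closure in $\Gamma^n$ as the admissible tuples with $H(x)\ne0$.
\end{enumerate}
\end{theorem}

\noindent Admissibility, the integer matrix $M(x)$ and the integer $H(x)$ are read off from the piecewise linear function with divisor $K_\Gamma-\sum a_ix_i$; see Definitions~\ref{d:crest}--\ref{d:H}. The number $H(x)$ is a product of explicit local factors. In the simplest situation $m(x)=a_1\cdots a_n$, which accounts for the groups of four in \cite{CJ}. In general the groups have unequal sizes. In classical language, let a family of curves degenerate to a stable curve with $3g-3$ nodes, at generic rates. The theorem says which contact points approach which node, at what rates, and in what numbers.

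One would most like to remove the word ``generic''. This is impossible: on special graphs the specializations depend on $X$ (Example~\ref{e:tie}). What holds for all curves is the following. For a stable tropical curve $\Gamma$, with vertex weights allowed, let $R_a(\Gamma)\subset\Gamma^n$ be the set of specializations of contact tuples on all curves with skeleton $\Gamma$, over all extensions of $K$. It is in general much smaller than $\{x:\sum a_ix_i\sim K_\Gamma\}$.

\begin{theorem}\label{t:all}
Let $n=g-1$ and let $\Gamma$ be any stable tropical curve of genus $g$.
\begin{enumerate}
\item As generic graphs approach $\Gamma$, their cycles $\sum m(x)[x]$ converge to a $0$-cycle $c_a(\Gamma)$ on $\Gamma^n$ that depends only on $\Gamma$ and $a$.
\item The contact tuples of a very general curve with skeleton $\Gamma$ specialize to $c_a(\Gamma)$.
\item Let $X$ be any curve with skeleton $\Gamma$ and finitely many contact tuples of type $a$. The number of them specializing into a connected component of $R_a(\Gamma)$ is the degree of $c_a(\Gamma)$ on that component.
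\end{enumerate}
\end{theorem}

\noindent We do not treat small residue characteristic, where the formula can fail (Remark~\ref{r:char}).

Several earlier works are close to ours. Amini, Gierczak and Richman \cite{AGR} count the Weierstrass points over each component of the tropical Weierstrass locus. In residue characteristic $0$ they also locate these points in terms of the slopes of the tropicalized linear series of $X$. For embedded curves of genus $3$ and $4$, lifting multiplicities of tropical bitangents and tritangents are computed in \cite{LM,CLMR,CMR}. M\"oller, Ulirsch and Werner \cite{MUW} decide, in equicharacteristic $0$, whether a tropical canonical divisor lifts to \emph{some} curve; here the curve is given and the lifts are counted.

Our proof writes the contact condition in plumbing coordinates and reduces it modulo the maximal ideal. The reduced equations describe the twisted differentials of Bainbridge, Chen, Gendron, Grushevsky and M\"oller, together with their global residue condition \cite{BCGGM1}; see \cite{TT} for a nonarchimedean treatment in residue characteristic $0$. Our determinant plays the role of the prong-matchings of \cite{BCGGM2}, and the gluing equations are a version of the jump problem of \cite{HN}. We borrow these ideas, but do not use the theorems of those papers.

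Theorem~\ref{t:main} is proved in Section~\ref{s:generic} and Theorem~\ref{t:all} in Section~\ref{s:all}. Section~\ref{s:compute} returns to plane quartics.

\section{Preliminaries}

Let $R$, $k$ and $\Lambda$ be the valuation ring, residue field and value group of $K$. Fix a homomorphism $\lambda\mapsto t^\lambda$ from $\Lambda$ to $K^*$ with $\val t^\lambda=\lambda$. Extensions of $K$ are always complete and algebraically closed. Until Section~\ref{s:all}, $\Gamma$ is a trivalent metric graph of genus $g$.

\subsection{Contact tuples}

The \emph{contact scheme} $\cC\subset X^n$ is the preimage of $|K_X|\subset\Sym^{2g-2}X$ under $p\mapsto\sum a_ip_i$. It is locally cut out by $g-1$ equations. The \emph{multiplicity} of an isolated contact tuple is the length of $\cC$ there. When $n=g-1$ and $\cC$ is finite, its total length is given by de Jonqui\`eres' formula \cite[VIII.5]{ACGH}. For $g=3$ the length is $56$ for type $(2,2)$ and $24$ for type $(3,1)$. The \emph{specialization} of a tuple is its image under the retraction $\tau\colon X^{\an}\to\Gamma$.

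\subsection{Marked models and potentials}

The divisor of a piecewise linear function on $\Gamma$ records the sum of the outgoing slopes at each point. The canonical divisor $K_\Gamma$ is the sum of the $2g-2$ vertices. We write $\ell$ for lengths.

A \emph{marked model} is a graph $G$ obtained from $\Gamma$ by subdividing edges and attaching trees, with markings $1,\dots,n$ placed at vertices. The \emph{special points} of a vertex are its markings and its outgoing directions; we require at least three at each vertex. If $X$ has skeleton $\Gamma$ and $p\in X^n$ has distinct entries, then the dual metric graph of the stable reduction of $(X,p)$ is a marked model, the \emph{marked skeleton} of $p$. For $x\in\Gamma^n$, let $G_x$ be the subdivision of $\Gamma$ at the points $x_i$, with marking $i$ at $x_i$. These are exactly the marked models without attached trees. We write $E$ for edges of $\Gamma$, $e$ for edges of $G$, and $\nu,\bar\nu$ for the directions at the two ends of an edge.

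A \emph{potential} on $G$ is a continuous function $F$, linear on edges, whose outgoing slopes $\kappa_\nu$ are integers satisfying
\begin{equation}\label{eq:degree}
\sum_{\nu\text{ at }y}(\kappa_\nu-1)+\sum_{i\text{ at }y}a_i=-2
\end{equation}
at every vertex $y$. It is unique up to a constant if it exists. On $G_x$ the condition says that $\dv F=K_\Gamma-\sum a_ix_i$.

A direction at $y$ with $\kappa_\nu\le0$ is a \emph{pole} of $y$, of \emph{weight} $-\kappa_\nu$. The other special points are the \emph{zeros} of $y$. Such a direction has weight $\kappa_\nu$, and a marking has weight $a_i+1$. Let $z(y)$ be the number of zeros. By \eqref{eq:degree}, every vertex has at least one pole and at least one zero.

\begin{lemma}\label{l:slopes}
A vertex outside $\Gamma$ has exactly one pole, of weight at most $2g-1$. At a vertex on $\Gamma$, the weights of the poles add up to at most $2g-2$.
\end{lemma}

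\begin{proof}
Sum \eqref{eq:degree} over the vertices beyond an edge of an attached tree. This shows that the slope on that edge, directed away from $\Gamma$, is $1$ plus the sum of the $a_i$ beyond it. The first claim follows. It also follows that $\dv(F|_\Gamma)\le K_\Gamma$.

For $y\in\Gamma$, sum $\dv(F|_\Gamma)$ over the vertices where $F<F(y)$. The result is at most $2g-2$, and it equals the sum of the slopes leaving this set of vertices. These slopes are positive and include the nonzero weights of the poles of $y$.
\end{proof}

\subsection{Plumbing}\label{ss:plumb}

Let $G$ be a marked model with lengths in $\Lambda$. Let $M_{0,y}$ be the moduli space of configurations $c=(c_\nu,c_i)$ of the special points of $y$ on $\PP^1$. We use a coordinate $w$ that puts three of them at $0,1,\infty$. Put $w_\nu=w-c_\nu$, or $w_\nu=1/w$ if $c_\nu=\infty$.

Choose $c\in\prod_yM_{0,y}(R)$ and $s_e=t^{\ell(e)}u_e$ with $u_e\in R^*$. Joining the affinoids
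\[
Y_y=\{|w_\nu|\ge1\text{ for all }\nu\text{ at }y\}\subset\PP^1
\]
by the annuli $w_\nu w_{\bar\nu}=s_e$ gives a pointed curve with marked skeleton $G$. This is the universal deformation of the nodal curves with dual graph $G$: the $c$ are coordinates along the boundary stratum, and the $s_e$ smooth the nodes. See \cite{Ich} for the construction over $\ZZ$.

In particular, a curve $X$ with skeleton $\Gamma$ is determined by $3g-3$ smoothing parameters $q_E(X)$, of valuation $\ell(E)$. The map that forgets the markings has the form $q_E=\varepsilon_E\prod_{e\subset E}s_e$, where $\varepsilon_E$ is an invertible power series in the $s_e$ whose coefficients are regular functions on $\prod M_{0,y}$ over $R$. So the tuples on $X$ with marked skeleton $G$ form the space of pairs $(c,u)$ satisfying
\begin{equation}\label{eq:moduli}
\varepsilon_E\prod_{e\subset E}u_e=t^{-\ell(E)}q_E(X)\qquad\text{for all }E.
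\end{equation}

\subsection{Differentials}

A regular differential on $Y_y$ has a unique Mittag-Leffler expansion
\[
\omega_0+\sum_{\nu\text{ at }y}\ \sum_{j\ge1}\beta_{\nu,j}\,w_\nu^{-j}\,\frac{dw_\nu}{w_\nu},\qquad \beta_{\nu,j}\to0 .
\]
Here $\omega_0$ is the form on $\PP^1$ with at most simple poles at the $c_\nu$, whose residues $\beta_{\nu,0}$ have sum zero. On the circle $|w_\nu|=1$ the differential equals
\[
\Big(\sum_{j\ge0}\beta_{\nu,j}w_\nu^{-j}+\sum_{j\ge1}\alpha_{\nu,j}w_\nu^{j}\Big)\frac{dw_\nu}{w_\nu}.
\]
The $\alpha_{\nu,j}$ and the Taylor coefficients at the markings are linear in the $\beta$'s at $y$, with coefficients that are regular on $M_{0,y}$ over $\ZZ$. Differentials on the $Y_y$ come from a differential on the whole curve if and only if
\begin{equation}\label{eq:glue}
\beta_{\bar\nu,0}=-\beta_{\nu,0},\qquad \beta_{\bar\nu,j}=-s_e^{\,j}\,\alpha_{\nu,j}\quad(j\ge1)
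\end{equation}
for every direction $\nu$, where $e$ is its edge. In particular the residues $\beta_{\nu,0}$ form an element of $H_1(G,K)$.

Given a potential and $c\in M_{0,y}$, let $\eta_c$ be the rational form on $\PP^1$ with divisor $\sum(\kappa_\nu-1)c_\nu+\sum a_ic_i$, normalized so that $\eta_c/dw$ is a ratio of monic polynomials.

\begin{lemma}\label{l:reduce}
Let $\omega$ have divisor $\sum a_ip_i$, where $p$ has distinct entries and marked skeleton $G$. Let $F(y)$ be the least valuation of a coefficient $\beta_{\nu,j}$ at $y$. Then $F$ extends to a potential, and $t^{-F(y)}\omega|_{Y_y}$ reduces to a nonzero multiple of $\eta_{\bar c}$, where $\bar c$ is the reduction of $c$.
\end{lemma}

\begin{proof}
The form $\omega$ has no zero on the open annulus of an edge, so a single term $w_\nu^{\kappa}\,dw_\nu/w_\nu$ dominates there. Hence $F$ has slope $\kappa$ in the direction $\nu$, and the reduction has order $\kappa-1$ at $\bar c_\nu$. Its order at any other point is the number of zeros of $\omega$ in the corresponding residue disc. Its degree is $-2$, which gives \eqref{eq:degree}.
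\end{proof}

\subsection{Lifting solutions}

We use the following standard form of Hensel's lemma.

\begin{lemma}\label{l:hensel}
Consider $r$ equations on a smooth affine formal $R$-scheme of relative dimension $N$, and let $S$ be the $k$-scheme cut out by their reductions. If $S$ has dimension $N-r$, then every closed point of $S$ lifts to a solution over $R$. If moreover $N=r$, then the solution scheme over $K$ is finite, has the same length as $S$, and is reduced if $S$ is.
\end{lemma}

\begin{proof}
The reductions form a regular sequence along $S$. So the quotient algebra is flat modulo every nonzero nonunit of $R$ \cite[11.3.8]{EGA}, and hence is flat over $R$. Closed points of the special fiber therefore lift \cite[\S8.3]{Bosch}. If $S$ is finite, the algebra is finite by completeness and Nakayama's lemma. It is then free, and it is \'etale if $S$ is reduced.
\end{proof}

\section{Curves with generic skeleton}\label{s:generic}

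We start with the definitions needed for Theorem~\ref{t:main}.

\begin{definition}\label{d:crest}
Let $G$ be a marked model with potential $F$. An edge is \emph{horizontal} if $F$ is constant on it. The \emph{height} of an edge is the maximum of $F$ on it. Choose a spanning tree of least total height; everything below holds for any choice. Let $h_1,\dots,h_g$ be the heights of the edges outside the tree, and let $\gamma_1,\dots,\gamma_g$ be the corresponding fundamental cycles, oriented arbitrarily. By minimality, $h_l$ is the maximum of $F$ on $\gamma_l$.

The \emph{crest} $C_l$ is the part of $\gamma_l$ on which $F=h_l$. A \emph{block} is a class of the equivalence relation on vertices generated by lying on a common crest. Write $B(y)$ for the block of $y$, and $B_1$ for the block that meets $C_1$.

Introduce a variable $\xi_e$ for each edge of $G$ and a variable $\psi_B$ for each block $B\ne B_1$, and put $\psi_{B_1}=0$. Let $M$ be the matrix whose rows are the linear forms
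\begin{align}
&\kappa\,\xi_e+\psi_{B(y)}-\psi_{B(y')}&&\text{for each edge $e$ from $y$ to $y'$ of slope $\kappa>0$,}\label{eq:row1}\\
&\textstyle\sum_{e\subset E}\xi_e&&\text{for each edge $E$ of $\Gamma$.}\label{eq:row2}
\end{align}
For $G=G_x$ we denote it by $M(x)$.
\end{definition}

\begin{definition}\label{d:adm}
A tuple $x\in\Gamma^n$ with $\sum a_ix_i\sim K_\Gamma$ is \emph{admissible} if, on $G_x$,
\begin{enumerate}
\item[(A1)] the $g$ crests are pairwise disjoint and contain all horizontal edges;
\item[(A2)] $z(y)=1$ for each vertex on a crest, and $z(y)=2$ for every other vertex.
\end{enumerate}
\end{definition}

\begin{definition}\label{d:H}
For admissible $x$, let $H(x)=\prod_yH_y$, where $y$ runs over the vertices of $G_x$ and $H_y$ is as follows.
\begin{itemize}
\item Let $y\in C_l$. The two directions of $\gamma_l$ at $y$ are poles. If $y$ has a third pole, then $H_y$ is its weight. Otherwise $H_y=1$.
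\item Let $y$ lie on no crest, with poles of weights $b_1,\dots,b_r$ and zeros of weights $\mu,\mu'$. Then
\[
H_y=(r-1)!\cdot\#\{(v_1,\dots,v_r)\in\ZZ^r:\ 1\le v_j\le b_j,\ \ v_1+\dots+v_r=\mu\}.
\]
\end{itemize}
The last expression is symmetric in $\mu$ and $\mu'$, because $\mu+\mu'=\sum(b_j+1)$.
\end{definition}

Let us find the shape of $M$. Suppose $G$ has $N_b$ blocks and $N_h$ horizontal edges. Each marking and each nonhorizontal edge contributes one zero, and $G$ has $g-1$ more edges than vertices. So $\sum_y(z(y)-1)=n+g-1-N_h$. Consequently
\begin{equation}\label{eq:shape}
\#\text{columns}-\#\text{rows}=N_h+N_b-1-(3g-3)=n-g+1-\delta,
\end{equation}
where $\delta=g+\sum_y(z(y)-1)-N_b$. An admissible tuple has $\delta=0$, so $M(x)$ is square when $n=g-1$.

Crests enter because they control residues. Let $\omega$ and $F$ be as in Lemma~\ref{l:reduce}. The residue of $\omega$ along an edge has valuation at least the height of that edge. Looking at the edges outside the tree, we see that
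\begin{equation}\label{eq:res}
\beta_{\nu,0}=\sum_{l=1}^g\rho_l\,t^{h_l}\,\gamma_l(\nu)\qquad\text{with }\rho_1,\dots,\rho_g\in R.
\end{equation}
Here $\gamma_l(\nu)\in\{0,\pm1\}$ is the flow of $\gamma_l$ in the direction $\nu$. So the reduction of $t^{-F(y)}\omega$ has residue
\begin{equation}\label{eq:grc}
\sum_{l:\ y\in C_l}\bar\rho_l\,\gamma_l(\nu)
\end{equation}
in the direction $\nu$. This is the global residue condition of \cite{BCGGM1}.

The next two propositions use facts about forms on $\PP^1_k$, which we defer to Lemma~\ref{l:local}.

\begin{proposition}\label{p:necessary}
Let $\Gamma$ be generic and let $G$ be a marked model with a potential.
\begin{enumerate}
\item The rows of $M$ are linearly independent.
\item If $G$ is the marked skeleton of a contact tuple, then $\dim\ker M\le n-g+1$, and equality implies \textup{(A1)} and \textup{(A2)} for $G$.
\end{enumerate}
\end{proposition}

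\begin{proof}
The graph $G$ has at most $3g-3+n$ edges, so $M$ has fewer than $8g$ rows. By Lemma~\ref{l:slopes}, the absolute values of the entries of each row add up to at most $2g+1$. If the rows were dependent, Cramer's rule would give a dependence with integer coefficients bounded by $(2g+1)^{8g}$. It would involve a row \eqref{eq:row2}, since the rows \eqref{eq:row1} are independent. Evaluate it at $\xi_e=\ell(e)$ and $\psi_B=F(B)-F(B_1)$. The rows \eqref{eq:row1} vanish there, and the rows \eqref{eq:row2} take the values $\ell(E)$. This contradicts genericity and proves (1).

For (2), apply Lemma~\ref{l:reduce}. The reduced forms have simple poles at the ends of a horizontal edge, so by \eqref{eq:grc} that edge lies on a crest. At a vertex $y$ on no crest, all residues vanish. Then $z(y)\ge2$, by Lemma~\ref{l:local}(1) if $y\in\Gamma$ and by Lemma~\ref{l:slopes} otherwise. At most $g$ blocks meet crests, and every other block is a single such vertex. Hence $\delta\ge0$, and $\delta=0$ forces (A1) and (A2). Now use (1) and \eqref{eq:shape}.
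\end{proof}

\begin{proposition}\label{p:count}
Let $\Gamma$ be trivalent, not necessarily generic. Let $x$ be admissible, and suppose that the lengths of $G_x$ lie in $\Lambda$.
\begin{enumerate}
\item If $H(x)\ne0$, then some curve has a contact tuple with marked skeleton $G_x$.
\item Suppose the rows of $M(x)$ are independent, and let $X$ be any curve with skeleton $\Gamma$. Then $X$ has a contact tuple with marked skeleton $G_x$ if and only if $H(x)\neq0$. If $n=g-1$, the number of such tuples is $|\det M(x)|\,H(x)$, and they have multiplicity one if $\operatorname{char}k=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write the problem as a finite system over $R$ and then solve its reduction. Fix the potential $F$ so that its values at vertices lie in $\Lambda$. For $\nu$ at $y$, put $\beta'_{\nu,j}=t^{-F(y)}\beta_{\nu,j}$ and $\alpha'_{\nu,j}=t^{-F(y)}\alpha_{\nu,j}$. The residues are given by \eqref{eq:res}, and the remaining equations in \eqref{eq:glue} become
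\begin{equation}\label{eq:scaled}
\beta'_{\bar\nu,j}=-u_e^{\,j}\,t^{(j-\kappa_\nu)\ell(e)}\,\alpha'_{\nu,j}\qquad(j\ge1).
\end{equation}

A contact tuple with marked skeleton $G_x$ determines $\omega$ up to a scalar. By Lemma~\ref{l:reduce} we may scale $\omega$ to have potential $F$. Then all $\beta'$ and $\rho$ are integral, and the leading coefficient $\beta'_{\nu,-\kappa_\nu}$ at each pole is a unit. Also $\rho_1$ is a unit, by \eqref{eq:grc} and Lemma~\ref{l:local}(1) at a vertex of $C_1$. We fix the scalar by $\rho_1=1$.

\emph{The finite system.} For $j\ge1$, call $\beta'_{\nu,j}$ \emph{principal} if $j\le-\kappa_\nu$. The nonprincipal coefficients are exactly the left sides of the equations \eqref{eq:scaled} with $j>\kappa_\nu$. The right sides of those equations define a linear operator on null sequences, of norm at most $\max_e|t^{\ell(e)}|<1$. A geometric series therefore solves those equations uniquely. It expresses the nonprincipal coefficients linearly in $\rho$ and the principal ones, with coefficients that are analytic in $(c,u)$ and have norm less than $1$.

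The remaining unknowns are $c$, $u$, $\rho_2,\dots,\rho_g$ and the principal coefficients. After inverting the leading coefficients at the poles, they are coordinates on a smooth affine formal $R$-scheme. Its relative dimension is
\[
(3g-3+n)+(g-1)+\textstyle\sum_{\kappa_\nu>0}\kappa_\nu .
\]
The remaining equations are
\begin{equation}\label{eq:finite}
u_e^{\,j}\,\alpha'_{\nu,j}+t^{(\kappa_\nu-j)\ell(e)}\beta'_{\bar\nu,j}=0\qquad(1\le j\le\kappa_\nu),
\end{equation}
together with the vanishing of the first $a_i$ Taylor coefficients of $t^{-F(x_i)}\omega$ at each $c_i$. In part (2) we add \eqref{eq:moduli}. All of these equations are defined over $R$. The expected dimension is $n+2g-2$ in part (1) and $n-g+1$ in part (2).

The description of differentials by \eqref{eq:glue} and the elimination above remain valid over finite $K$-algebras. So in part (2), the solution scheme over $K$ is the part of the contact scheme with marked skeleton $G_x$, with its multiplicities.

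\emph{The reduction.} Over $k$ the nonprincipal coefficients vanish. The unknowns at $y$ then describe a nonzero rational form with residues \eqref{eq:grc} and with order at least $\kappa_\nu-1$ at each pole $\nu$. The equations \eqref{eq:finite} with $j<\kappa_\nu$ and the equations at the markings say that this form is divisible by $\eta_c$. By \eqref{eq:degree} it equals $\lambda_y\eta_c$ for a unit $\lambda_y$. This holds over any $k$-algebra.

Let $P_y\subset M_{0,y}$ be the closed $k$-subscheme on which the residues of $\eta_c$ vanish, except for those in the two directions of $\gamma_l$ when $y\in C_l$. If $y$ lies on no crest, then \eqref{eq:grc} says that $c\in P_y$ and leaves $\lambda_y$ free. If $y\in C_l$, the two excepted residues are opposite units on $P_y$, by Lemma~\ref{l:local}(1). So \eqref{eq:grc} says that $c\in P_y$ and that $\lambda_y$ is $\rho_l$ times a prescribed unit on $P_y$. Thus one free unit remains for each block other than $B_1$.

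The equations used so far cut out $P\times T$. Here $P=\prod P_y$, and $T$ is a torus with one coordinate for each column of $M(x)$. By Lemma~\ref{l:local}(2), $P$ is finite of length $H(x)$.

It remains to impose \eqref{eq:finite} with $j=\kappa_\nu$ and, in part (2), \eqref{eq:moduli}. Each of these sets a character of $T$ equal to a unit on $P$. The characters are the rows \eqref{eq:row1} and \eqref{eq:row2}, respectively. Independent characters define a faithfully flat homomorphism of tori. So the reduction is empty if $H(x)=0$, and otherwise it has the expected dimension by \eqref{eq:shape}. If $M(x)$ is square, the homomorphism in part (2) is an isogeny of degree $|\det M(x)|$, and it is \'etale in characteristic $0$. Lemma~\ref{l:hensel} completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
A contact tuple with repeated entries gives one with distinct entries whose type has fewer parts. So (1) follows from Proposition~\ref{p:necessary}(2).

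Note that a leaf of an attached tree is a block by itself. Varying its value $\psi$ and the length $\xi$ of its edge gives a nonzero vector in $\ker M$, which does not move the specialization.

Let $n=g-1$. By (1), every contact tuple has distinct entries. By Proposition~\ref{p:necessary} its marked skeleton has $\ker M=0$, so it is $G_x$ for an admissible $x$. Conversely, let $x$ be admissible. The lengths of $G_x$ are determined by the $\ell(E)$ through the invertible matrix $M(x)$, so they lie in the divisible group $\Lambda$. Since slopes are bounded, this also shows that there are finitely many admissible tuples. Now (2) follows from Proposition~\ref{p:count}(2).

Let $n>g-1$. The closure of the set of specializations is $\tau(\cC^{\an})$, which consists of the specializations over all extensions of $K$. It contains the admissible tuples with $H(x)\neq0$, by Proposition~\ref{p:count}(2). Every other point of it comes from a tuple that has repeated entries, or whose marked skeleton has an attached tree or violates (A1) or (A2). By Proposition~\ref{p:necessary} and the remark on leaves, such points lie in finitely many polyhedra of dimension less than $n-g+1$.

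On the other hand, every component of $\cC$ has dimension at least $n-g+1$. Locally on $\Gamma$, the map $\tau$ is the tropicalization of a closed embedding in a polytopal domain of a torus: use $w_\nu$ on an edge, and the embedding of $\PP^1\setminus\{0,1,\infty\}$ as a line at a vertex. By the analytic Bieri--Groves theorem \cite[\S5]{Gub}, $\tau(\cC^{\an})$ has dimension at least $n-g+1$ at each of its points. So the admissible tuples with $H(x)\neq0$ are dense in it.
\end{proof}

It remains to prove the lemma on $\PP^1$. The count of forms with two zeros and no residues is known over $\mathbb{C}$; compare \cite{CC}.

\begin{lemma}\label{l:local}
Let $y\in\Gamma$ be a vertex of a marked model with a potential.
\begin{enumerate}
\item If $z(y)=1$, then $\eta_c$ has a nonzero residue for every $c\in M_{0,y}(k)$.
\item If the model is $G_x$ with $x$ admissible, then $P_y$ is finite of length $H_y$. It is reduced if $\operatorname{char}k=0$.
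\end{enumerate}
\end{lemma}

\begin{proof}
Let the poles of $y$ have weights $b_1,\dots,b_r$, with sum $d$. By Lemma~\ref{l:slopes}, $d!$ is invertible in $k$. If all residues vanish, then all $b_j$ are positive and $\eta_c=df$ for a rational function $f$ of degree $d$. This function is tamely ramified, and its ramification index at each special point is the weight of that point. If $z(y)=1$, then $r\ge2$, and by \eqref{eq:degree} the zero has weight $d+r-1>d$. This is impossible, which proves (1).

For (2), suppose first that $y$ lies on no crest. If $r=1$, then $P_y=M_{0,3}$ is a point and $H_y=1$. Let $r\ge2$. Since $\mu+\mu'=d+r>d$, the function $f$ takes different values at the two zeros, and we normalize these to be $0$ and $1$. The points of $P_y$ are thus covers of $\PP^1$ branched only over $0,1,\infty$, with labelled poles. As $d!$ is invertible in $k$, their number is the same as over $\mathbb{C}$ \cite[XIII.2]{SGA1}.

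Over $\mathbb{C}$, such a cover is determined by the plane graph $f^{-1}[0,1]$. This graph has two vertices of degrees $\mu$ and $\mu'$, joined by $\mu+\mu'-d=r$ edges. All its other vertices are leaves. The face around the $j$th pole contains $b_j-1$ leaves. The graph is specified by the cyclic order of the $r$ faces and by the number $v_j-1$ of leaves in face $j$ that are attached to the first vertex. The only constraint is $\sum v_j=\mu$. So there are $H_y$ points.

These points are reduced. Indeed, a tangent vector to $P_y$ gives a first-order deformation $\dot f$ of the normalized $f$. It has poles of orders at most $b_j+1$, and it vanishes to orders at least $\mu-1$ and $\mu'-1$ at the two zeros. Hence $-\dot f/df$ is a global vector field on $\PP^1$. It induces the given motion of the special points, so the tangent vector is zero in $M_{0,y}$.

Finally, suppose that $y\in C_l$. If $r=2$, then $P_y=M_{0,3}$. Otherwise $r=3$ and the zero is a marking $i$. Put the two poles along $\gamma_l$ at $0$ and $\infty$, the third pole at $1$, and the marking at $1-v$. Write $b=b_3$, which is positive by (A1). Then $a_i=b+b_1+b_2+1$ and
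\[
\eta_c=w^{-b_1-1}(w-1)^{-b-1}(w-1+v)^{a_i}\,dw .
\]
The residue at $1$ is $v^{a_i-b}Q(v)$, where
\[
Q(v)=\sum_{j=0}^b\binom{a_i}{b-j}\binom{-b_1-1}{j}v^j .
\]
The leading coefficient of $Q$ is $\pm\binom{b+b_1}{b}$. Also $Q(0)=\binom{a_i}{b}$ and $Q(1)=\binom{b+b_2}{b}$. None of these vanishes in $k$, since $a_i\le2g-2$. So $P_y$ has length $b$. The polynomial $Q$ is a multiple of ${}_2F_1(-b,b_1+1;a_i-b+1;v)$, so it satisfies a second-order differential equation that is singular only at $0,1,\infty$. In characteristic $0$ its roots are therefore simple.
\end{proof}

\begin{remark}\label{r:product}
Let $n=g-1$ and let $x$ be admissible. Suppose the $x_i$ lie in the interiors of distinct edges whose removal leaves $\Gamma$ connected. We claim that $m(x)=a_1\cdots a_n$.

Every vertex has three special points, so $H(x)=1$. Form a matrix $M'$ like $M(x)$, but identify only the vertices that are joined by horizontal paths. Consider its kernel over $\RR/\ZZ$. We get $\xi=0$ on the undivided edges, so $\psi$ is constant on the vertices of $\Gamma$. The edge through $x_i$ then contributes one free variable $\xi$, subject to $a_i\xi=0$. So the kernel has order $a_1\cdots a_n$. In particular $M'$ has no more columns than rows. Hence $M'=M(x)$, and the claim follows.
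\end{remark}

\section{Curves with arbitrary skeleton}\label{s:all}

Let $n=g-1$ and let $\Gamma$ be a stable tropical curve. Enlarge $K$ so that the lengths of $\Gamma$ lie in $\Lambda$. We say that generic graphs $\Gamma_j$ \emph{approach} $\Gamma$ if they have the same underlying graph, their edge lengths converge, and the limit is $\Gamma$. In the limit, edges of length $0$ are contracted and the lost genus is recorded as vertex weight. We compare cycles through the maps $\Gamma_j\to\Gamma$ that are linear on edges. Every $\Gamma$ is approached by some such sequence.

We recall the tropicalization of $M_{g,N}$. The map $\Trop\colon M_{g,N}^{\an}\to M_{g,N}^{\mathrm{trop}}$ is continuous and extends continuously to the compactifications. It has a continuous section $\sigma$. This sends a tropical curve to the monomial valuation, centered at the generic point of its stratum over $k$, that gives the smoothing parameters the edge lengths as values. See \cite{ACP} for a trivially valued base. Over $R$ the same construction uses the skeleta of \cite{GRW} in \'etale charts of $\overline{\mathcal M}_{g,N}$.

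The \emph{very general curve} with skeleton $\Gamma$ is the curve, over an extension of $K$, given by $\sigma(\Gamma)$. Concretely, the moduli of the pointed components of its reduction and the leading coefficients of its smoothing parameters are algebraically independent over $k$.

\begin{proof}[Proof of Theorem~\ref{t:all}]
We first remove automorphisms. Attach $2g+3$ labelled legs at each vertex of $\Gamma$, and one leg a third of the way along each edge. The result $\Gamma^+$ has no automorphisms. Let $N$ be its number of legs. Then $\mathcal B=M_{g,N}$ is a smooth variety. Every curve with skeleton $\Gamma$ can be given marked points so that it defines a point of $\mathcal F=\Trop^{-1}(\Gamma^+)$. Conversely, the minimal skeleton of a curve in $\mathcal F$ is canonically identified with $\Gamma$.

Substituting $t^{\ell(e)}u_e$ for the smoothing parameters exhibits $\mathcal F$ as the generic fiber of a smooth formal scheme. Its special fiber is a torus bundle over the product of the moduli spaces attached to the vertices of $\Gamma^+$, and is therefore irreducible. Thus $\mathcal F$ is compact, connected and normal, and $\sigma(\Gamma^+)$ is the point reducing to the generic point. Forgetting the legs is dominant on these torus bundles, so it sends $\sigma(\Gamma^+)$ to $\sigma(\Gamma)$.

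The universal contact scheme $\mathcal D\to\mathcal B$ is proper. Let $\mathcal B^\circ$ be the open set over which its fibers are finite; it is nonempty by Theorem~\ref{t:main}. The scheme $\mathcal D$ is locally cut out by $n$ equations in a smooth family of relative dimension $n$. So it is finite and flat over $\mathcal B^\circ$.

For $b\in(\mathcal B^\circ)^{\an}$, let $Z_b$ be the specialization of the fiber over $b$, as a $0$-cycle. It varies continuously with $b$. Indeed, choose disjoint neighborhoods of the points over $b$. Over a small neighborhood of $b$, the finite flat cover splits into pieces of constant degree contained in them. Moreover the skeleton and the specialization of a tuple vary continuously on $\mathcal D^{\an}$, by continuity of $\Trop$ on $\overline M_{g,N+n}^{\an}$.

Let $\Gamma_j$ approach $\Gamma$, and attach legs so that $\Gamma_j^+\to\Gamma^+$. All values of $\sigma$ lie over the generic point of $\mathcal B$, hence in $(\mathcal B^\circ)^{\an}$. Theorem~\ref{t:main}, applied over an extension of $K$, shows that $Z_{\sigma(\Gamma_j^+)}$ is the cycle $\sum m(x)[x]$ of $\Gamma_j$. Since $\Gamma^+$ has no automorphisms, these cycles converge on $\Gamma^n$ to
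\[
c_a(\Gamma):=Z_{\sigma(\Gamma^+)},
\]
which does not depend on the sequence. This proves (1) and (2).

The set $R_a(\Gamma)$ is the image of the part of $\mathcal D^{\an}$ over $\mathcal F$, so it is compact. The space $\mathcal F\cap(\mathcal B^\circ)^{\an}$ is the complement of a nowhere dense analytic subset of a connected normal space, so it is connected \cite[\S3.3]{Ber}. On it, $Z_b$ is a continuous family of cycles supported on $R_a(\Gamma)$. The degree of $Z_b$ on any open and closed subset of $R_a(\Gamma)$ is therefore constant. A component of a compact Hausdorff space is the intersection of the open and closed sets containing it. Since the cycles have finite support, (3) follows.
\end{proof}

\section{Computing contact points of plane quartics}\label{s:compute}

We first recover the theorem of \cite{CJ}, under our assumption on $k$.

\begin{example}
Let $\Gamma$ be a generic $K_4$, and let $S$ be one of its seven cycles. The distance from $S$ is a potential for type $(2,2)$. Its two local maxima $x_1,x_2$ form Zharkov's divisor. The crests are $S$, $\{x_1\}$ and $\{x_2\}$, and the tuple is admissible. By Remark~\ref{r:product}, $m(x)=4$. The seven cycles and the two orderings account for all $56$ contact tuples.

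For arbitrary edge lengths, each of the seven classes still contains a single effective divisor \cite{CJ}, so $R_{(2,2)}(\Gamma)$ is finite. Every curve with this skeleton is a plane quartic \cite{CJ}. Theorem~\ref{t:all} now gives four bitangents over each of the seven divisors.
\end{example}

On other graphs the groups break up.

\begin{example}\label{e:chain}
Let $\Gamma$ have vertices $u,v,v',u'$, loops at $u$ and $u'$, bridges $uv$ and $v'u'$, and two edges from $v$ to $v'$ of lengths $A<B$. Assume that $\Gamma$ is generic. Write $[\lambda]$ for the point of the longer of these two edges at distance $\lambda$ from $v$. Let $o,o'$ be the midpoints of the loops, and let $o'_1,o'_2$ be the points that trisect the loop at $u'$. The \emph{mirror} of a tuple is obtained by exchanging primed and unprimed points and replacing $[\lambda]$ by $[B-\lambda]$. The following tuples are admissible.
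\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{clccc}
\hline
a & x & |\det M(x)| & H(x) & m(x)\\ \hline
(2,2) & (o,o'),\quad ([\tfrac{A+B}{2}],o') & 4&1&4\\
 & ([\tfrac{A+B}{2}],u'),\quad (o,u'),\quad (o,v') & 2&1&2\\
 & (u,u'),\quad (v,v'),\quad (v,u') & 1&1&1\\ \hline
(3,1) & (o'_1,[A]),\quad (o'_2,[A]),\quad ([\tfrac{A+2B}{3}],v') & 3&1&3\\
 & (u',[A]) & 1&2&2\\
 & (v',[A]) & 1&1&1\\ \hline
\end{array}
\]
With their mirrors, these account for $28$ bitangents and $24$ flexes. So the list of specializations is complete.

To see the rule at work, take $a=(3,1)$ and $x_2=[A]$, and let $x_1$ run along the bridge $v'u'$. Every such tuple satisfies $3x_1+x_2\sim K_\Gamma$. The crests are the two loops and the segment from $[A]$ to $v'$. If $x_1$ is interior to the bridge, it has a single zero and lies on no crest, so the tuple does not lift. If $x_1=v'$ or $x_1=u'$, the bridge is a third pole, of weight $1$ or $2$ respectively. So three flexes specialize into this segment, one at one end and two at the other.
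\end{example}

We close by showing that both hypotheses of Theorem~\ref{t:main} are needed in some form.

\begin{example}\label{e:tie}
Take the graph of Example~\ref{e:chain} with $A=B$ and lengths in $\Lambda$, and let $a=(3,1)$. Let $x_1=u'$, and let $x_2$ be any $\Lambda$-rational interior point of the bridge $v'u'$. The potential is constant on both loops. Going from $u$ to $u'$, it has slope $1$ on $uv$ and on both middle edges, slope $3$ from $v'$ to $x_2$, and slope $2$ from $x_2$ to $u'$. The crests are the two loops and $\{v'\}$. The tuple is admissible, with $H(x)=2$.

By Proposition~\ref{p:count}(1), it lifts on some curve with skeleton $\Gamma$. That curve is not hyperelliptic, because $p_1\neq p_2$. So infinitely many tuples occur as specializations, although each plane quartic has at most $24$ flexes. No pointwise formula depending only on $\Gamma$ can therefore hold for all curves.
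\end{example}

\begin{remark}\label{r:char}
Let $g=2$ and $a=(2)$, and let $\Gamma$ consist of two loops joined by a bridge. Each end of the bridge has $m(x)=1$. Over a field of characteristic $2$, however, the contact scheme is the different of a separable double cover, and all its multiplicities are even. So the formula fails there. We do not know whether the bound $2g-2$ on the residue characteristic is the best possible for every $g$.
\end{remark}

\end{document}
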